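\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[A short proof of the normal law for peak positions]
{A short proof of the normal law for peak positions of strongly unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Jennings-Shaffer, Mahlburg, and Rhoades found the asymptotic behavior of all rank moments of strongly unimodal sequences, and deduced a normal limit law. We give a short proof of these results. A counting argument places the sum of any four consecutive rank counts between two consecutive values of the partition function, and the limit follows by dominated convergence. The same construction leads to short proofs of their generating function and asymptotic formulas for a fixed rank.
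\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Limit laws for statistics on partitions and related objects are often proved by transforming a two-variable generating function and expanding it near $q=1$. We show that for the rank of strongly unimodal sequences, a direct comparison with the partition function replaces both steps.

\subsection{Background on integer partitions}

Let $p(n)$ be the number of partitions of $n$, with $p(0)=1$ and $p(n)=0$ for $n<0$. Its generating function is $1/(q)_\infty$, where $(q)_\infty:=\prod_{j\ge1}(1-q^j)$. Throughout we write
\[
T_m:=\frac{m(m+1)}{2}\quad(m\in\Z),\qquad c:=\pi\sqrt{\frac23},\qquad
t:=\frac{c}{2\sqrt n}=\frac{\pi}{\sqrt{6n}}.
\]
The proof of the main theorem uses two classical facts about partitions. These are the Hardy--Ramanujan formula \cite{HR}
\begin{equation}\label{E:HR}
p(n)\sim\frac{e^{c\sqrt n}}{4\sqrt3\,n}\qquad(n\to\infty),
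\end{equation}
and Jacobi's triple product identity \cite[Theorem 2.8]{And98}
\begin{equation}\label{E:JTP}
\prod_{j\ge0}\left(1+w^{-1}q^{j}\right)\prod_{j\ge1}\left(1+wq^j\right)
=\frac1{(q)_\infty}\sum_{m\in\Z}w^mq^{T_m}.
\end{equation}

\subsection{Unimodal sequences: History and a combinatorial inequality}

A \emph{strongly unimodal sequence of size $n$} is a list of positive integers
\[
a_1<\dots<a_k>\dots>a_s\qquad(1\le k\le s)
\]
with sum $n$. Its \emph{peak} is $a_k$, and its \emph{rank} $(s-k)-(k-1)$ measures how far the peak is from the middle. Let $\cU(n)$ be the set of these sequences, let $u(n):=|\cU(n)|$, and let $u(m,n)$ count those of rank $m$. Reversal shows that $u(-m,n)=u(m,n)$.

Andrews \cite{An13} related $u(n)$ to mock theta functions, and Rhoades \cite{Rh} found its asymptotic expansion. The rank was studied by Bryson, Ono, Pitman, and Rhoades \cite{BOPR}, and its distribution by Bringmann, Jennings-Shaffer, Mahlburg, and Rhoades \cite{BJMR}. Later Bridges and Bringmann \cite{BB} obtained limit laws for the large and small parts. Zang \cite{Za} interpreted $u(m,n)$ as a count of restricted partitions and proved that it is unimodal in $m$.

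Our approach rests on the following inequality.

\begin{theorem}\label{T:squeeze}
Let $S(m,n):=u(m-1,n)+u(m,n)+u(m+1,n)+u(m+2,n)$. If $m\in\Z$ and $n\ge2$, then
\[
p(n-T_m-1)\le S(m,n)\le p(n-T_m).
\]
\end{theorem}

For example, $S(0,10)=10+13+10+4=37$ lies between $p(9)=30$ and $p(10)=42$.

\subsection{Asymptotic results for the rank}

Our main purpose is to derive from Theorem \ref{T:squeeze} the moment theorem \cite[Theorem 1.6]{BJMR}, together with \cite[Corollaries 1.7 and 1.8]{BJMR}. As usual, $(2k-1)!!$ is the product of the first $k$ odd positive integers.

\begin{theorem}\label{T:main}
Fix $k\in\N_0$. As $n\to\infty$,
\[
\sum_{m\in\Z}m^{2k}u(m,n)\sim
\frac{e^{\pi\sqrt{\frac{2n}{3}}}}{8\cdot6^{\frac14}n^{\frac34}}\,(2k-1)!!
\left(\frac{6n}{\pi^2}\right)^{\frac k2}.
\]
\end{theorem}

To state the corollaries, choose $\sigma\in\cU(n)$ uniformly at random and set
\[
X_n:=\left(\frac{6n}{\pi^2}\right)^{-\frac14}\rank(\sigma)=\sqrt t\,\rank(\sigma).
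\]

\begin{corollary}\label{C:normal}
If $x\in\R$, then
$\mathbf P(X_n\le x)\to\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy$ as $n\to\infty$.
\end{corollary}

\begin{corollary}\label{C:abs}
If $r\in\N_0$, then
$E[|X_n|^r]\to\frac{2^{r/2}}{\sqrt\pi}\,\Gamma\left(\frac{r+1}2\right)$ as $n\to\infty$.
\end{corollary}

\begin{remarks}
{\it 1.} The only earlier proof that we know is the one in \cite{BJMR}. It extracts the generating function for each rank from an identity in Ramanujan's Lost Notebook. It then applies Euler--Maclaurin summation in three dimensions, Ingham's Tauberian theorem, and the Method of Moments. We need none of these steps. Our one asymptotic input, \eqref{E:HR}, concerns $p(n)$ alone, and is itself an immediate consequence of the Tauberian theorem and the estimate for $1/(q)_\infty$ quoted in \cite{BJMR}.

{\it 2.} Several ingredients have appeared before. Cutting a sequence into two partitions with distinct parts is the basis of a heuristic in \cite[Section 1.3]{BJMR}, and raising the peak is used to prove monotonicity in \cite[Proposition 4.2]{BJMR}. Reading \eqref{E:JTP} as a count of such pairs is classical; see Wright \cite{Wr}. The closest argument is that of Zhou \cite{Zh} for strongly \emph{concave} compositions, where a normal law also arises from \eqref{E:JTP} and the values $p(n-T_m)$. Zhou starts from a $q$-series identity of Andrews, Rhoades, and Zwegers and estimates a signed sum of partition numbers. With Theorem \ref{T:squeeze} there is no cancellation to control.
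\end{remarks}

\subsection{Results for a fixed rank}

The next two theorems are not needed for Theorem \ref{T:main}. We include them because the same construction also shortens the proofs of the fixed rank results in \cite{BJMR}. The first is \cite[Theorem 1.1]{BJMR}, which we obtain from \eqref{E:JTP} and one further bijection.

\begin{theorem}\label{T:gen}
If $m\in\N_0$, then
\[
U_m(q):=\sum_{n\ge1}u(m,n)q^n
=\frac1{(q)_\infty}\sum_{r\ge1}(-1)^{r-1}q^{T_{m+r}}\,\frac{1-q^{r(m+r)}}{1-q^{m+r}}.
\]
Consequently $u(m,T_{m+1}+n)=p(n)$ whenever $0\le n\le m+1$.
\end{theorem}

The second is \cite[Theorem 1.5]{BJMR}, stated with the two-term expansion that underlies it. Instead of applying the Circle Method to $U_m$, we use the classical error term in \eqref{E:HR} and finite differences.

\begin{theorem}\label{T:fixed}
Fix $m\in\Z$. As $n\to\infty$,
\begin{equation}\label{E:twoterm}
u(m,n)=\frac{p(n)}4\left(1+\frac{1-m^2}{2}\,t+O\left(t^2\right)\right).
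\end{equation}
Consequently
\begin{gather*}
u(m,n)\sim\frac{e^{c\sqrt n}}{16\sqrt3\,n},\qquad
u(m,n)-u(m+1,n)\sim\frac{\pi(2m+1)}{96\sqrt2\,n^{\frac32}}e^{c\sqrt n},\\
u(m,n)^2-u(m-1,n)u(m+1,n)\sim\frac{\pi}{768\sqrt6\,n^{\frac52}}e^{2c\sqrt n}.
\end{gather*}
\end{theorem}

Sections \ref{S:squeeze} and \ref{S:main} contain the entire proof of Theorem \ref{T:main} and its corollaries. Theorems \ref{T:gen} and \ref{T:fixed} are proved in Sections \ref{S:gen} and \ref{S:fixed}.

\section{Proof of Theorem \ref{T:squeeze}}\label{S:squeeze}

By a \emph{pair} we mean $(A,B)$ with $A\subset\N_0$ and $B\subset\N$ finite sets. Its \emph{size} is $\sum_{a\in A}a+\sum_{b\in B}b$, and we put $\max\emptyset:=-\infty$. Let $\cD(m,n)$ be the set of pairs of size $n$ with $|B|-|A|=m$. Comparing coefficients of $w^mq^n$ in \eqref{E:JTP} gives
\begin{equation}\label{E:D}
|\cD(m,n)|=p(n-T_m).
\end{equation}
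Let $\cD^+(m,n)$ and $\cD^-(m,n)$ be the subsets on which $\max B>\max A$ and $\max B<\max A$, respectively.

\begin{proof}[Proof of Theorem \ref{T:squeeze}]
Let $n\ge1$ and $(A,B)\in\cD^\pm(m,n)$. List the positive elements of $A$ in increasing order, followed by the elements of $B$ in decreasing order. This is a strongly unimodal sequence of size $n$. Its rank is $m\mp1$ if $0\notin A$, and $m\mp1+1$ if $0\in A$. Every sequence with one of these two ranks comes from exactly one pair in $\cD^\pm(m,n)$, because the sign determines which set receives the peak, and the rank determines whether $0\in A$. Hence
\begin{equation}\label{E:Dpm}
\begin{aligned}
|\cD^+(m,n)|&=u(m-1,n)+u(m,n),\\
|\cD^-(m,n)|&=u(m+1,n)+u(m+2,n).
\end{aligned}
\end{equation}
Adding these and using \eqref{E:D} gives the upper bound.

Now let $n\ge2$, and take a pair in $\cD(m,n-1)$. Add one to its largest element, choosing the copy in $B$ if there is a tie. The result lies in $\cD^+(m,n)\cup\cD^-(m,n)$, and subtracting one from its unique largest element restores the original pair. Thus $|\cD(m,n-1)|\le S(m,n)$, which is the lower bound.
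\end{proof}

\section{Proof of Theorem \ref{T:main}, Corollary \ref{C:normal}, and Corollary \ref{C:abs}}\label{S:main}

We first record two standard consequences of \eqref{E:HR}.

\begin{proposition}\label{P:ratio}
Uniformly for integers $n\ge1$ and $k\ge0$ we have $p(n-k)\ll p(n)e^{-tk/2}$. If $n\to\infty$ and $k$ varies so that $tk\to s<\infty$, then $p(n-k)/p(n)\to e^{-s}$.
\end{proposition}

\begin{proof}
We may assume that $k\le n$. Put $g(x):=e^{c\sqrt x}/(1+x)$. By \eqref{E:HR}, the quotient $p(j)/g(j)$ has a positive limit, so it lies between two positive constants for all $j\ge0$. It therefore suffices to prove both claims for $g$. The second follows from $k/n\to0$ and
\[
c\left(\sqrt n-\sqrt{n-k}\right)=\frac{2tk}{1+\sqrt{1-k/n}}.
\]
For the first, note that $e^{cy/2}/(1+y^2)$ is increasing, as its logarithmic derivative is at least $\frac c2-1>0$. So for all real $0\le k\le n$,
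\begin{equation}\label{E:g}
\frac{g(n-k)}{g(n)}\le e^{-\frac c2\left(\sqrt n-\sqrt{n-k}\right)}\le e^{-\frac{tk}2},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollaries \ref{C:normal} and \ref{C:abs}]
Let $\xi$ be uniform on $[-2,2)$ and independent of $\sigma$. Then $\rank(\sigma)+\xi$ has density $S(\lfloor y\rfloor,n)/(4u(n))$ at $y\in\R$. Hence $Y_n:=X_n+\sqrt t\,\xi$ has density
\[
\frac{p(n)}{4\sqrt t\,u(n)}\,\varphi_n(x),\qquad\text{where}\quad
\varphi_n(x):=\frac{S(m,n)}{p(n)},\quad m:=\left\lfloor\frac x{\sqrt t}\right\rfloor.
\]
For fixed $x$ we have $tT_m\to x^2/2$ as $n\to\infty$. Moreover $x^2/t\le m^2+(m+1)^2=4T_m+1$, so $tT_m\ge(x^2-t)/4$. Theorem \ref{T:squeeze} and Proposition \ref{P:ratio} now give
\[
\varphi_n(x)\to e^{-\frac{x^2}2},\qquad 0\le\varphi_n(x)\ll e^{-\frac{x^2}8},
\]
where the bound is uniform in $x$ and $n\ge2$. By dominated convergence,
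\begin{equation}\label{E:limit}
\frac{4\sqrt t\,u(n)}{p(n)}\,E[h(Y_n)]\to\int_\R h(x)e^{-\frac{x^2}2}\,dx
\end{equation}
for every measurable $h$ whose absolute value is bounded by a polynomial. The choice $h=1$ yields
\begin{equation}\label{E:un}
u(n)\sim\frac{\sqrt{2\pi}}{4\sqrt t}\,p(n)\sim\frac{e^{c\sqrt n}}{8\cdot6^{\frac14}n^{\frac34}}.
\end{equation}
Thus \eqref{E:limit} says that $E[h(Y_n)]\to E[h(Z)]$, where $Z$ is standard normal.

Finally, $|X_n-Y_n|\le2\sqrt t\to0$. For $\varepsilon>0$ and large $n$ we therefore have
\[
\mathbf P(Y_n\le x-\varepsilon)\le\mathbf P(X_n\le x)\le\mathbf P(Y_n\le x+\varepsilon).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves Corollary \ref{C:normal}. For $r\ge1$ the $L^r$-norms of $X_n$ and $Y_n$ differ by at most $2\sqrt t$, so
\[
E[|X_n|^r]\to E[|Z|^r]=\frac{2^{\frac r2}}{\sqrt\pi}\,\Gamma\left(\frac{r+1}2\right).
\]
The case $r=0$ is trivial, so Corollary \ref{C:abs} holds. For $r=2k$ the limit is $(2k-1)!!$. Since $\sum_m m^{2k}u(m,n)=u(n)t^{-k}E[X_n^{2k}]$, Theorem \ref{T:main} follows from \eqref{E:un}.
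\end{proof}

\section{Proof of Theorem \ref{T:gen}}\label{S:gen}

Let $F_{m,j}(q)$ be the generating function, by size, of the pairs with $|B|-|A|=m$ and $\max B>\max A+j$. By \eqref{E:Dpm} we have $F_{m+1,0}=U_m+U_{m+1}$ for $m\ge0$.

\begin{proposition}\label{P:rec}
If $m\ge1$ and $0\le j\le m$, then
\[
F_{m,j}(q)+q^{-j-1}F_{m+2,j+1}(q)=\frac{q^{T_m}}{(q)_\infty}.
\]
\end{proposition}

\begin{proof}
By \eqref{E:D}, the right side counts all pairs with $|B|-|A|=m$. Those omitted from $F_{m,j}$ satisfy $\max B\le\max A+j$. Since $B$ is non-empty, so is $A$. Delete $a:=\max A$ from $A$ and insert $a+j+1$ into $B$, where it becomes the largest element. This increases the size by $j+1$ and gives a pair counted by $F_{m+2,j+1}$.

Conversely, suppose that $(A',B')$ is counted by $F_{m+2,j+1}$, and put $b:=\max B'$. Then $b\ge|B'|\ge m+2$, so $a:=b-j-1$ is non-negative, and also $a>\max A'$. Deleting $b$ from $B'$ and inserting $a$ into $A'$ gives a pair $(A,B)$ with $\max B\le b-1=\max A+j$. The two maps are mutually inverse.
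\end{proof}

\begin{remark}
This map is a version, for pairs, of Dyson's adjoint of a partition \cite{Dy}. The telescoping below follows his derivation of the generating function for partition ranks; see also \cite{BG}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Apply Proposition \ref{P:rec} with $(m+1+2b,b)$ in place of $(m,j)$, multiply by $(-1)^bq^{-T_b}$, and sum over $b\ge0$. The left side telescopes as a formal power series, because $q^{-T_b}F_{m+1+2b,b}$ has order at least $T_{m+1+2b}-T_b$, which tends to infinity. We obtain
\[
U_m(q)+U_{m+1}(q)=\frac1{(q)_\infty}\sum_{b\ge0}(-1)^bq^{T_{m+1+2b}-T_b}.
\]
Next replace $m$ by $m+a$, multiply by $(-1)^a$, and sum over $a\ge0$. As $U_{m+a}$ has order greater than $a$, this telescopes to
\begin{equation}\label{E:double}
U_m(q)=\frac1{(q)_\infty}\sum_{a,b\ge0}(-1)^{a+b}q^{Q(a,b)},
\end{equation}
where
\[
Q(a,b):=T_{m+1+a+2b}-T_b=\tfrac12(m+1+a+b)(m+2+a+3b).
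\]
With $r:=a+b+1$ we have $Q(a,b)=T_{m+r}+b(m+r)$, and summing over $0\le b\le r-1$ gives the stated formula. The sum on $r$ equals $q^{T_{m+1}}(1+O(q^{m+2}))$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{T:fixed}}\label{S:fixed}

By symmetry we may assume that $m\ge0$ in \eqref{E:twoterm}. Implied constants may depend on $m$. Hardy and Ramanujan \cite{HR} proved that for some $0<d<c$,
\begin{equation}\label{E:HR2}
p(n)=f(n)+O\left(e^{d\sqrt n}\right),\qquad
f(x):=\frac1{2\sqrt2\,\pi}\frac{\mathrm d}{\mathrm dx}
\left(\frac{e^{c\sqrt{x-1/24}}}{\sqrt{x-1/24}}\right).
\end{equation}
Differentiation gives $f'(n)/f(n)=t+O(t^2)$, and $f^{(\ell)}(x)\ll x^{-\ell/2}g(x)$ for fixed $\ell$ and $x\ge1$. By \eqref{E:g} and Taylor's theorem, it follows that
\begin{align}
f^{(\ell)}(n-k)&\ll t^\ell p(n)e^{-\frac{tk}2}&&(k\in\R,\ 0\le k\le n/2),\label{E:der}\\
p(n-k)&=p(n)\left(1-tk+O\left(t^2\right)\right)&&(k\in\N_0\text{ fixed}).\label{E:shift}
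\end{align}

\begin{proof}[Proof of Theorem \ref{T:fixed}]
For a finitely supported function $H$ on $\N_0^2$, set
\[
L(H):=\sum_{a,b\ge0}(-1)^{a+b}H(a,b),\qquad \|H\|:=\sum_{a,b\ge0}|H(a,b)|.
\]
By \eqref{E:double}, we have $u(m,n)=p(n)L(G)$ with $G(a,b):=p(n-Q(a,b))/p(n)$. We evaluate $L(G)$ by Euler's transformation of alternating series. Let
\[
\delta_1H(a,b):=\tfrac12\left(H(a,b)-H(a+1,b)\right),
\]
and define $\delta_2$ in the same way in the second variable. These operators commute and do not increase $\|\cdot\|$. Telescoping in both variables gives
\[
L\big((1-\delta_1)(1-\delta_2)H\big)=\tfrac14H(0,0).
\]
Take $H=\sum_{i+j\le5}\delta_1^i\delta_2^jG$. The polynomial $(1-\delta_1)(1-\delta_2)\sum_{i+j\le5}\delta_1^i\delta_2^j$ equals $1$ plus terms of degree at least six. Therefore
\begin{equation}\label{E:Euler}
L(G)=\frac14\sum_{i+j\le5}\delta_1^i\delta_2^jG(0,0)
+O\Bigg(\sum_{i+j=6}\left\|\delta_1^i\delta_2^jG\right\|\Bigg).
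\end{equation}

The first sum involves only points with $a+b\le5$, where $G=1-tQ+O(t^2)$ by \eqref{E:shift}. Since $Q$ is quadratic, only its differences of orders zero, one, and two contribute, and
\[
\sum_{i+j\le2}\delta_1^i\delta_2^jQ(0,0)=\frac{(m+1)(m+2)}2-\frac{3(m+2)}2+\frac32=\frac{m^2-1}2.
\]
To prove \eqref{E:twoterm}, it remains to show that $\|\delta_1^i\delta_2^jG\|\ll t^2$ when $i+j=6$.

On $[0,\infty)^2$ the polynomial $Q$ increases in each variable, and $Q(x,y)\ge\frac12(1+x+y)^2$. So only the $O(n)$ points with $Q(a,b)\le n$ contribute to the norm. By Proposition \ref{P:ratio}, those with $Q(a,b)>n/4$ contribute $O(ne^{-tn/8})=O(t^2)$.

If $Q(a,b)\le n/4$ and $n$ is large, then $Q\le n/2$ on the square $[a,a+6]\times[b,b+6]$. At these points \eqref{E:HR2} allows us to replace $p(n-Q)$ by $f(n-Q)$, with total error $O(ne^{d\sqrt n}/p(n))=O(t^2)$. The resulting difference is bounded by the maximum of $|\partial_x^i\partial_y^jf(n-Q(x,y))|/p(n)$ on the square. By the chain rule, this derivative is a sum over $3\le\ell\le6$ of $f^{(\ell)}(n-Q)$ times a polynomial of degree at most $2\ell-6$. That polynomial is $O(Q^{\ell-3})$, so by \eqref{E:der},
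\[
\frac{\left|\partial_x^i\partial_y^jf(n-Q)\right|}{p(n)}\ll t^3(1+tQ)^3e^{-\frac{tQ}2}
\ll t^3e^{-\frac{tQ}4}\le t^3e^{-\frac{t(a^2+b^2)}8}
\]
on the square. The sum of the last expression over $a,b\ge0$ is $O(t^2)$, which proves \eqref{E:twoterm}.

By \eqref{E:twoterm}, the three remaining quantities in the theorem are asymptotic to $\frac14p(n)$, $\frac18(2m+1)t\,p(n)$, and $\frac1{16}t\,p(n)^2$. Inserting \eqref{E:HR} gives the stated formulas.
\end{proof}

\end{document}
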